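\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Zd}{\mathbb{Z}_d}
\newcommand{\Binf}{\mathbb{B}_{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Sharp Finite de Finetti Theorems for Braided Parafermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bu, Jaffe, Liu, and Wu showed that a braid-invariant state on infinitely many pairs of parafermions of order $d$ is a mixture of product states. We prove a sharp version of their theorem for finitely many pairs. For a braid-invariant state on $n$ pairs, the worst-case distance of its restriction to $k$ pairs from the mixtures of braid-invariant product states is $\kappa(d)\sqrt{k/n}+O(dk/n)$. We compute $\kappa(d)$ for every $d$. It depends only on the number of primes dividing $d$ and on whether $4$ divides $d$. For neutral states the optimal rate is $k/n$. We also determine which product states are braid invariant. It follows that every spreadable state is braid invariant if and only if $d$ has no square divisor larger than $4$.
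\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
De Finetti's theorem states that a permutation-invariant law of an infinite random sequence is a mixture of product laws. St{\o}rmer \cite{St} extended it to infinite tensor products of $C^*$-algebras, and Crismale and Fidaleo \cite{CF} extended it to fermions. Gohm and K\"ostler \cite{GK} replaced permutations by braids.

Applications in quantum information need a version for $n<\infty$ systems, with an error bound for the state of $k$ of them. Such bounds go back to Diaconis and Freedman \cite{DF}, and in the quantum case to K\"onig and Renner \cite{KR}. For permutation-invariant states of $d$-level systems, Christandl, K\"onig, Mitchison, and Renner \cite{CKMR} obtained the error $O(d^2k/n)$. Jeronimo, Wu, and Xu \cite{JWX} recently reduced it to $O(dk/n)$. For even states of fermions with $p$ modes per site, Krumnow, Zimbor\'as, and Eisert \cite{KZE} obtained $O(4^pk^{3/2}/n)$, under a weakened form of permutation invariance.

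For parafermions of order $d>2$, permutations do not preserve the commutation relations, and the natural symmetry is braiding. Bu, Jaffe, Liu, and Wu \cite{BJLW} studied the group $\Binf$ that braids pairs of generators of the parafermion algebra $PF_\infty$. Their main theorem says that a braid-invariant state is extremal exactly when it is a product state. Aiello, Del Vecchio, and Rossi \cite[\S4.2]{ADR} proved the corresponding theorem for the larger class of spreadable states, and showed that both classes are Bauer simplices.

These results leave two questions open. First, they give no estimate for a finite system. Second, they do not say which product states are braid invariant. Del Vecchio and Rossi \cite{DR} remarked in July 2026 that the size of the class of braid-invariant states was still unclear. We answer both questions.

\subsection{New Results}
Throughout, $d\geq2$ and $\omega$ is the number of distinct primes dividing $d$. We write $d=s^2m$ with $m$ square free.

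Let $\cT$ be the set of states $\rho$ on $PF_2$ for which the product $\rho^{\ot\infty}$ is a braid-invariant state on $PF_\infty$. For a probability measure $\mu$ on $\cT$, put $\varphi_\mu=\int\rho^{\ot\infty}d\mu(\rho)$. Let $\norm{\psi}_{(k)}$ be the norm of the restriction of a functional $\psi$ to $PF_{2k}$, that is, the trace norm of its reduced density matrix. The worst-case de Finetti error is
\[
\Delta_d(n,k)=\sup_\varphi\,\inf_\mu\,\norm{\varphi-\varphi_\mu}_{(k)},
\]
where $\varphi$ runs over the braid-invariant states on $PF_{2n}$. Define
\[
\kappa(d)=\begin{cases}
\sqrt{\omega}, & 4\nmid d,\\[4pt]
\sqrt{\omega-1}+\dfrac{2}{2+\sqrt{\omega-1}}, & 4\mid d.
\end{cases}
\]

\begin{thm}[\textbf{Finite de Finetti theorem for braided parafermions}]\label{thm:main}
For all $d\geq2$ and $1\leq k\leq n$,
\[
\kappa(d)\sqrt{\frac kn}\,\Big(1-\frac kn\Big)^{\omega}
\;\leq\;\Delta_d(n,k)\;\leq\;
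\kappa(d)\sqrt{\frac kn}+\frac{29\,dk}{n}.
\]
\end{thm}

Thus $\Delta_d(n,k)\sim\kappa(d)\sqrt{k/n}$ as $k/n\to0$. For example, $\kappa(d)=1$ for every prime power, $\kappa(6)=\sqrt2$, and $\kappa(12)=5/3$.

This rate is slower than the rate $k/n$ for permutations of ordinary qudits. The cause is coherence between different total charges. A state is \emph{neutral} if it vanishes on all elements of non-zero degree. Let $\Delta^0_d(n,k)$ be the worst-case error over neutral braid-invariant states.

\begin{thm}[\textbf{Neutral case}]\label{thm:neutral}
For $2\leq k\leq n$,
\[
\frac kn\leq\Delta^0_d(n,k)\leq\frac{16\,dk}{n}.
\]
Moreover:
\begin{enumerate}
\item If $m$ is odd, then $\Delta^0_d(n,k)\leq18\sqrt d\,k/n$.
\item If $d\equiv2\pmod 4$, $k>d$, and $n\geq dk$ is a multiple of $d$, then $\Delta^0_d(n,k)\geq dk/(8n)$.
\end{enumerate}
\end{thm}

To describe $\cT$, identify $PF_2$ with the matrix algebra on the charge basis $\{\ket a\}_{a\in\Zd}$ of \S\ref{sec:alg}. For each divisor $h$ of $s$, let
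\begin{gather*}
H_h=\tfrac dh\,\Zd,\qquad L_h=\{a\in\Zd: 2aH_h=0\},\\
\cA_h=\spn\{\ket a\bra b: a,b\in L_h,\ a-b\in H_h\}.
\end{gather*}
This is a $*$-algebra of dimension $h\cdot\#L_h=\gcd(2,h)\,d\leq 2d$.

\begin{thm}[\textbf{Classification}]\label{thm:class}
A state $\rho$ lies in $\cT$ if and only if its density matrix lies in $\cA_h$ for some $h\mid s$. The map $\mu\mapsto\varphi_\mu$ is an affine bijection from the probability measures on $\cT$ onto the braid-invariant states on $PF_\infty$. Every spreadable state on $PF_\infty$ is braid invariant if and only if $s\leq2$.
\end{thm}

The middle assertion is the known theorem of \cite{BJLW,ADR}. We recover it by letting $n\to\infty$ in Theorem \ref{thm:main}. The first and last assertions are new. The smallest order with a product state that is not braid invariant is $d=9$, where one can take the vector state of $(\ket1+\ket4)/\sqrt2$.

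\subsection{Organization}
In \S\ref{sec:alg} we represent parafermions on qudits. In \S\ref{sec:braid} we compute the four-string braid and derive selection rules for invariant matrices. In \S\ref{sec:prod} we determine $\cT$. In \S\ref{sec:neutral} and \S\ref{sec:nonneutral} we prove the upper bounds in the neutral and the general case. In \S\ref{sec:lower} we prove the lower bounds, and in \S\ref{sec:infinite} we pass to the infinite algebra.

\section{Parafermion algebras and qudits}\label{sec:alg}
Let $q=e^{2\pi i/d}$. The algebra $PF_{2n}$ is generated by unitaries $c_1,\dots,c_{2n}$ of degree $1\in\Zd$, with $c_j^d=1$ and $c_ic_j=q\,c_jc_i$ for $i<j$. The shift is $\alpha(c_j)=c_{j+2}$. As in \cite{JL}, fix $\zeta$ with $\zeta^2=q$ and $\zeta^{d^2}=1$.

Let $V$ have the orthonormal basis $\{\ket a\}_{a\in\Zd}$. Put $X\ket a=\ket{a+1}$ and $Z\ket a=q^{-a}\ket a$, so that $XZ=qZX$. The Jordan--Wigner formulas
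\[
c_{2j-1}=Z_1\cdots Z_{j-1}X_j,\qquad c_{2j}=\zeta^{-1}c_{2j-1}Z_j
\]
identify $PF_{2n}$ with the matrices on $V^{\ot n}$. Restricting a state to $PF_{2k}$ replaces its density matrix $D$ by the partial trace $D^{(k)}$ over the last $n-k$ factors.

For words $x,y\in\Zd^n$, write $A(x,y)=\bra xA\ket y$. The \emph{charge} of $x$ is $|x|=\sum_ix_i\in\Zd$, and $\ket y\bra x$ has degree $|y|-|x|$. We will often use
\[
S=\{a\in\Zd:a^2=0\}=H_s,\qquad \cC=\spn\{\ket a\bra b:a-b\in S\}.
\]
The product of any two elements of $S$ is zero, and the subgroups of $S$ are the groups $H_h$ with $h\mid s$.

The \emph{pinching} by an equivalence relation on words deletes the matrix entries between inequivalent words. It is a trace-preserving conditional expectation, and it contracts both the operator norm and the trace norm $\norm{\cdot}_1$.

\section{The four-string braid group}\label{sec:braid}

\subsection{The braid in the charge basis}
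Up to a phase, the two-string braid of \cite[\S8]{JL} is the unitary $\sigma_j=d^{-1/2}\sum_{i\in\Zd}c_{j+1}^ic_j^{-i}$. The four-string braid of \cite{BJLW} is
\[
b_j=\sigma_{2j}\,\sigma_{2j-1}\,\sigma_{2j+1}\,\sigma_{2j}.
\]
A state on $PF_{2n}$ is \emph{braid invariant} if it is invariant under $\Ad(b_j)$ for $1\leq j<n$. The opposite convention for crossings replaces $b_j$ by $b_j^{-1}$, and gives the same states.

\begin{prop}\label{prop:R}
Let $R\ket{a,b}=q^{-ab}\ket{b,a}$, and let $R_j$ denote $R$ acting on the factors $j$ and $j+1$. Then $\Ad(b_j)=\Ad(R_j)$.
\end{prop}

\begin{proof}
We have $\sigma_jc_j=c_{j+1}\sigma_j$, and $\sigma_j$ is a polynomial in $c_j^{-1}c_{j+1}$. So $\Ad(\sigma_j)$ sends $c_j\mapsto c_{j+1}$ and $c_{j+1}\mapsto c_{j+1}c_j^{-1}c_{j+1}$, and fixes the other generators. Composing four such maps and using $c_4c_3^{-2}c_4=Z_2^2$, we find that $\Ad(b_1)$ acts by
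\[
c_1\mapsto c_3,\qquad c_2\mapsto c_4,\qquad c_3\mapsto c_1Z_2^2,\qquad c_4\mapsto c_2Z_2^2.
\]
The map $\Ad(R_1)$ exchanges $Z_1$ and $Z_2$, and sends $X_1\mapsto Z_1X_2$ and $X_2\mapsto X_1Z_2$. It therefore has the same effect on all generators. The computation for $b_j$ is identical.
\end{proof}

\subsection{Selection rules}
We also need to braid blocks of qudits. Divide $Nk$ qudits into $N$ blocks of length $k$, and write a word as $x=(x_1,\dots,x_N)$ with $x_r\in\Zd^k$. Passing block $r$ across block $r+1$ takes $k^2$ elementary braids, one for each pair of letters. Their product $\widehat R_r$ acts on these two blocks by
\[
\ket{x_r,x_{r+1}}\mapsto q^{-|x_r||x_{r+1}|}\ket{x_{r+1},x_r}.
\]
Call a matrix \emph{block invariant} if it commutes with every $\widehat R_r$. For $k=1$ this is braid invariance. If $\tau_r$ is the transposition of the two blocks, then block invariance reads
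\begin{equation}\label{eq:inv}
A(\tau_rx,\tau_ry)=q^{|y_r||y_{r+1}|-|x_r||x_{r+1}|}A(x,y).
\end{equation}
In particular, it is preserved under the pinching by any permutation-invariant equivalence relation.

\begin{prop}\label{prop:sel}
Let $A$ be block invariant. Then the modulus of $A(x,y)$ is unchanged when the blocks of $x$ and $y$ are permuted simultaneously. If $A(x,y)\neq0$ and $i\neq j$, then:
\begin{enumerate}
\item $2|x_i||x_j|=2|y_i||y_j|$ in $\Zd$.
\item If $(x_i,y_i)=(x_j,y_j)$, then $|x_i|^2=|y_i|^2$ in $\Zd$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:inv}, and allows us to assume $j=i+1$. Applying \eqref{eq:inv} twice gives (1). Applying it once to a pair fixed by $\tau_i$ gives (2).
\end{proof}

\section{Braid-invariant product states}\label{sec:prod}
For a state $\rho$ on $PF_2$, the product functional is defined by
\[
\rho^{\ot\infty}\big(A_1\,\alpha(A_2)\cdots\alpha^{n-1}(A_n)\big)=\rho(A_1)\cdots\rho(A_n).
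\]
We also write $\rho$ for the density matrix. Because of the Jordan--Wigner strings, the density matrix of $\rho^{\ot\infty}$ on $PF_{2n}$ need not be $\rho\ot\cdots\ot\rho$. To correct for this, define for $F\in\cC^{\ot n}$
\[
(\Theta_nF)(x,y)=q^{\theta(x,y)}F(x,y),\qquad\theta(x,y)=\sum_{i<j}x_i(y_j-x_j).
\]

\begin{prop}\label{prop:prod}
The map $\Theta_n$ is conjugation by a diagonal unitary, and $(\Theta_nF)^{(k)}=\Theta_k(F^{(k)})$. Furthermore:
\begin{enumerate}
\item The functional $\rho^{\ot\infty}$ is a state if and only if $\rho\in\cC$. Its density matrix on $PF_{2n}$ is then $\Theta_n(\rho\ot\cdots\ot\rho)$.
\item For $F\in\cA_h^{\ot n}$, the matrix $\Theta_nF$ is braid invariant if and only if $F$ is permutation invariant.
\item $\rho\in\cT$ if and only if $\rho\in\cA_h$ for some $h\mid s$.
\end{enumerate}
\end{prop}

The criterion in (1) is due to \cite{BJLW}, and was generalized in \cite{ADR}.

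\begin{proof}
Choose a representative $\bar a$ of each coset $a+S$, and let $U\ket x=q^{-\sum_{i<j}\bar x_ix_j}\ket x$. Since $S\cdot S=0$, we have $\Theta_n=\Ad(U)$ on $\cC^{\ot n}$. The partial trace uses only entries with $x_j=y_j$ for $j>k$. For these entries the terms of $\theta$ with $j>k$ vanish, which proves the formula for $(\Theta_nF)^{(k)}$.

(1) If $A\in PF_2$ has degree $\ell$, then $(A\,\alpha(A))^*=q^{-\ell^2}A^*\alpha(A^*)$. So if $\rho^{\ot\infty}$ is a state and $\rho(A)\neq0$, then $\ell\in S$. Hence $\rho\in\cC$.

Conversely, $\alpha^{j-1}(A)=(Z^\ell)^{\ot(j-1)}\ot A$, and so
\[
\prod_{j=1}^n\alpha^{j-1}\big(\ket{y_j}\bra{x_j}\big)=q^{-\theta(x,y)}\ket y\bra x,
\]
with $j$ increasing from left to right. For $\rho\in\cC$ this gives the stated density matrix, which is positive.

(2) Put $\delta=y-x\in S^n$. Then
\begin{align*}
y_jy_{j+1}-x_jx_{j+1}&=x_{j+1}\delta_j+x_j\delta_{j+1},\\
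\theta(\tau_jx,\tau_jy)-\theta(x,y)&=x_{j+1}\delta_j-x_j\delta_{j+1}.
\end{align*}
By \eqref{eq:inv}, for any $F\in\cC^{\ot n}$ the matrix $\Theta_nF$ is braid invariant if and only if
\begin{equation}\label{eq:twist}
F(\tau_jx,\tau_jy)=q^{2x_j\delta_{j+1}}F(x,y)\qquad\text{for all }j,x,y.
\end{equation}
On $\cA_h^{\ot n}$ the phase equals $1$.

(3) If $\rho\in\cA_h$, apply (1) and (2). Conversely, let $\rho\in\cT$. By (1), the differences $b-a$ with $\rho(a,b)\neq0$ generate a subgroup $H_h$ of $S$. Equation \eqref{eq:twist} for $F=\rho\ot\rho$ gives $2aH_h=0$ whenever $\rho(a,b)\neq0$. As $\rho$ is self-adjoint, the same holds for $b$. So $\rho\in\cA_h$.
\end{proof}

\section{The finite de Finetti theorem: the neutral case}\label{sec:neutral}
We treat a slightly larger class of states, which is needed in \S\ref{sec:nonneutral}. Call a density matrix $D$, or its state, \emph{$S$-neutral} if $D(x,y)=0$ whenever $|y|-|x|\notin S$. Two pinchings will turn such a state into a mixture of states in the algebras $\cA_h^{\ot n}$, where braids act as permutations.

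\subsection{Reduction to a subgroup}
For a subgroup $L$ of $\Zd$, put
\[
K(L)=\{\delta\in L:2\delta L=0\},\qquad
\cF_L=\spn\{\ket a\bra b:a,b\in L,\ a-b\in K(L)\}.
\]

\begin{prop}\label{prop:split}
Let $D$ be an $S$-neutral, braid-invariant density matrix on $V^{\ot n}$. There is a convex combination $D'$ of $S$-neutral, braid-invariant density matrices, each lying in some $\cF_L^{\ot n}$, such that
\[
\norm{D^{(k)}-D'^{(k)}}_1\leq6\omega k/n.
\]
\end{prop}

\begin{proof}
Let $L(x)$ be the subgroup generated by $S$ and the letters of $x$. Declare $x$ and $y$ equivalent if $L(x)=L(y)$ and $y-x\in K(L(x))^n$. Let $D'$ be the pinching of $D$ by this relation. Decomposing $D'$ according to the value of $L(x)$ gives a convex combination of the required kind.

For $w\in\Zd^{n-k}$, define the positive matrix $D_w(x,y)=D(xw,yw)$ on $V^{\ot k}$, so that $D^{(k)}=\sum_wD_w$. Define $D'_w$ in the same way. Let $P_w$ project onto the words in $L(w)^k$. Let $Q_w\leq P_w^\perp$ project onto the words $y\notin L(w)^k$ with $|y|\in L(w)$.

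We claim that
\begin{equation}\label{eq:good}
P_wD_wP_w=P_wD'_wP_w.
\end{equation}
Let $x,y\in L(w)^k$ with $D_w(x,y)\neq0$, and put $\delta_i=y_i-x_i\in L(w)$. Proposition \ref{prop:sel}(1) gives $2\delta_iw_j=0$ for all $j$. At each prime, the primary component of $L(w)$ is either that of $S$ or that of the group generated by the $w_j$. Since $S\cdot S=0$, in both cases it is annihilated by $2\delta_i$. So $\delta_i\in K(L(w))$. Also $L(xw)=L(w)=L(yw)$, so $xw$ and $yw$ are equivalent. This proves \eqref{eq:good}.

Next we claim that
\begin{equation}\label{eq:bad}
\sum_w\Tr(D_wP_w^\perp)\leq\omega\,\frac kn,\qquad
\sum_w\Tr(D_wQ_w)\leq\omega\,\frac{k^2}{n^2}.
\end{equation}
For a prime $p\mid d$, let $v_p(a)$ be the exponent of $p$ in $\gcd(a,d)$. Draw a word $yw$ from the diagonal of $D$, which is a permutation-invariant probability law. Let $M_p$ be the set of positions where $v_p$ is smallest. Given $\#M_p=j$, this set lies in $\{1,\dots,k\}$ with probability $\binom kj/\binom nj\leq(k/n)^j$.

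If $y\notin L(w)^k$, then for some $p$ a letter of $y$ has smaller valuation than every element of $L(w)$. Hence $M_p\subset\{1,\dots,k\}$. If in addition $|y|\in L(w)$, then $\#M_p\geq2$, because a unique letter of least valuation would determine $v_p(|y|)$. Summing over $p$ proves \eqref{eq:bad}.

By $S$-neutrality, $P_wD_wP_w^\perp=P_wD_wQ_w$. For a positive matrix $A$ and projections $P,Q$, one has $\norm{PAQ}_1^2\leq\Tr(AP)\Tr(AQ)$. The Cauchy--Schwarz inequality and \eqref{eq:bad} now give
\[
\sum_w\norm{D_w-P_wD_wP_w}_1\leq(2\sqrt\omega+\omega)\frac kn\leq3\omega\frac kn.
\]
The same bound holds for $D'$, which is $S$-neutral and has the same diagonal as $D$. Together with \eqref{eq:good}, this proves the proposition.
\end{proof}

\subsection{An exclusion principle}

\begin{prop}\label{prop:pauli}
Let $D\in\cF_L^{\ot n}$ be an $S$-neutral, braid-invariant density matrix. For some $h\mid s$ there is a braid-invariant density matrix $D'\in\cA_h^{\ot n}$ with
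\[
\norm{D^{(k)}-D'^{(k)}}_1\leq5dk/n.
\]
If $m$ is odd, one can take $D'=D$.
\end{prop}

\begin{proof}
Put $K=K(L)$. Since $2K\cdot K=0$, the map $\delta\mapsto q^{\delta^2}$ is a character of $K$ with values $\pm1$. Its kernel $K\cap S$ equals $H_h$ for some $h\mid s$, and $L\subset L_h$. Let $D'$ be the pinching of $D$ by the relation $y-x\in H_h^n$. It is braid invariant and lies in $\cA_h^{\ot n}$.

If $K=H_h$, then $D'=D$. This always holds when $m$ is odd, because the exponent of $2$ in $d$ is then even, and $2\delta^2=0$ implies $\delta^2=0$. From now on, assume that $H_h$ has index two in $K$.

Call a pair $(a,b)\in L^2$ \emph{odd} if $b-a\in K\setminus H_h$. For an odd pair, $b^2-a^2=(b-a)^2\neq0$. The group $2K$ annihilates $L$, so $\#K\leq2\,\#(2K)\leq2d/\#L$. Hence there are at most $d$ odd pairs.

The matrix $\Psi=D^{1/2}$ lies in $\cF_L^{\ot n}$ and is braid invariant. If $\Psi(x,y)\neq0$, then by Proposition \ref{prop:sel}(2) no odd pair occurs twice among the $(x_i,y_i)$. So at most $d$ positions are odd.

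Write $\Psi=\Psi_0+\Psi_1+\Psi_2$, according as the number of odd positions among the first $k$ is zero, one, or at least two. The squared moduli of the entries of $\Psi$ form a permutation-invariant probability law. With $\eta=dk/n$, a union bound gives the Hilbert--Schmidt estimates
\[
\norm{\Psi_1+\Psi_2}_2^2\leq\eta,\qquad
\norm{\Psi_2}_2^2\leq\binom d2\frac{k^2}{n^2}\leq\frac{\eta^2}2.
\]

Let $\cG$ be the pinching by the relation $\sum_{i\leq k}(y_i-x_i)\in H_h$. Let $\cG_0$ be the pinching by the relation $y_i-x_i\in H_h$ for all $i\leq k$. Then $D'^{(k)}=(\cG_0D)^{(k)}$, and $S$-neutrality gives $D^{(k)}=(\cG D)^{(k)}$. Both pinchings fix $\Psi_0^2$, and both annihilate $\Psi_0\Psi_1$ and $\Psi_1\Psi_0$. Therefore
\[
\norm{D^{(k)}-D'^{(k)}}_1
\leq2\,\norm{\Psi_0\Psi_2+\Psi_2\Psi_0+(\Psi_1+\Psi_2)^2}_1
\leq2(\sqrt2+1)\eta\leq5\eta.\qedhere
\]
\end{proof}

\subsection{The upper bound}
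We use the bosonic de Finetti theorem \cite[\S II.A]{CKMR} in the following form. Let $\xi$ be a unit vector in the symmetric subspace of $(\mathbb C^r)^{\ot n}$. Then there is a probability measure $\nu$ on unit vectors $f\in\mathbb C^r$ such that
\begin{equation}\label{eq:bose}
\Big\lVert(\ket\xi\bra\xi)^{(k)}-\int(\ket f\bra f)^{\ot k}d\nu(f)\Big\rVert_1\leq\frac{4rk}n.
\end{equation}
By \cite[Theorem 1.3]{JWX}, for $r,k\geq2$ the right side can be replaced by $8k\sqrt{r-1}/n$. We use this refinement only for Theorem \ref{thm:neutral}(1).

\begin{thm}\label{thm:Sneutral}
If $\varphi$ is an $S$-neutral, braid-invariant state on $PF_{2n}$ and $1\leq k\leq n$, then $\norm{\varphi-\varphi_\mu}_{(k)}\leq16dk/n$ for some $\mu$. If $m$ is odd and $k\geq2$, the bound can be replaced by $18\sqrt d\,k/n$.
\end{thm}

\begin{proof}
First suppose that the density matrix lies in $\cA_h^{\ot n}$. By Proposition \ref{prop:prod}, it equals $\Theta_nF$ for a permutation-invariant density matrix $F\in\cA_h^{\ot n}$. We apply the symmetric purification of \cite{CKMR} inside this algebra.

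Regard $\cA_h$, with the Hilbert--Schmidt inner product, as a subspace of $V\ot\overline V$ of dimension $r\leq2d$. Then $F^{1/2}$ is a symmetric unit vector in $\cA_h^{\ot n}$. Apply \eqref{eq:bose} to it and trace out the factors $\overline V$. This shows that $F^{(k)}$ is within $8dk/n$ of a mixture of tensor powers of density matrices $ff^*\in\cA_h$. By Proposition \ref{prop:prod}, $\Theta_k$ takes this mixture to the restriction of some $\varphi_\mu$.

In general, apply Propositions \ref{prop:split} and \ref{prop:pauli} first, and use convexity. The total error is at most $(6\omega+5d+8d)k/n$. Since $d\geq(\omega+1)!$, we have
\begin{equation}\label{eq:omega}
2\omega\leq d,\qquad\omega^2\leq d.
\end{equation}
This gives the first bound. For odd $m$, the refinement of \eqref{eq:bose} gives the total error $(6\omega+8\sqrt{2d})k/n\leq18\sqrt d\,k/n$.
\end{proof}

\section{The finite de Finetti theorem: the non-neutral case}\label{sec:nonneutral}
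Let $\cE$ be the pinching that keeps the components with degree in $S$. If $\varphi$ is braid invariant, then $\varphi\circ\cE$ is braid invariant and $S$-neutral. It remains to estimate $\norm{\varphi-\varphi\circ\cE}_{(k)}$. We work with $N=\lfloor n/k\rfloor$ blocks of length $k$, and trace out the remaining qudits.

\subsection{Defects}
Let $p$ be a prime and let $p^e$ be the largest power of $p$ dividing $d$. Call $a\in\Zd$ \emph{$p$-defective} if $2v_p(a)<e$. The other elements form a subgroup, and $S$ is the intersection of these subgroups over all $p$. Two facts follow by comparing valuations.

\begin{enumerate}
\item[(D1)] If exactly one of $a$ and $a+\ell$ is $p$-defective, then that element has the same valuation as $\ell$. In particular $\ell$ is $p$-defective.
\item[(D2)] If $a$ and $b$ are $p$-defective and $p^e\mid2ab$, then $p=2$ and $v_2(a)=v_2(b)=(e-1)/2$.
\end{enumerate}

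We call the elements with $v_2(a)=(e-1)/2$ \emph{fermionic}. The sum or difference of two fermionic elements is not $2$-defective.

A block is $p$-defective if its charge is. Let $\Gamma_p$ be the diagonal matrix on $V^{\ot k}$ that equals $-1$ on $p$-defective blocks and $1$ on the others.

Let $u$ be the odd part of $d$, and put $\widehat Z=Z^{\ot k}$. For a matrix $A$ of degree $\ell$ on $V^{\ot k}$, define
\[
\iota_r(A)=(\widehat Z^{u\ell})^{\ot(r-1)}\ot A\ot1.
\]
This extends linearly to a $*$-homomorphism. We identify $A$ with $\iota_1(A)$. If $B$ has degree $\ell'$ and $r<r'$, then
\begin{equation}\label{eq:comm}
\iota_r(A)\,\iota_{r'}(B)=q^{u\ell\ell'}\iota_{r'}(B)\,\iota_r(A).
\end{equation}

A \emph{move} of degree $\ell$ at block $r$ is a pair of words $(x,y)$ that agree outside block $r$, with $|y_r|-|x_r|=\ell$. Let $\psi$ be a positive functional with block-invariant density. By Proposition \ref{prop:sel}(1), the density vanishes on the move unless
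\begin{equation}\label{eq:move}
2\ell\,|x_j|=0\qquad\text{for all }j\neq r.
\end{equation}
On such moves $q^{u\ell|x_j|}=q^{\ell|x_j|}$, since $u$ is odd. So replacing $u$ by $1$ in the definition of $\iota_r$ does not change $\psi(\iota_r(A))$. Since $\widehat R(A\ot1)\widehat R^*=\widehat Z^\ell\ot A$, block invariance gives
\begin{equation}\label{eq:shift}
\psi(\iota_r(A))=\psi(A),\qquad1\leq r\leq N.
\end{equation}

\subsection{Estimates for one prime}
Let $\Pi$ project onto the words with an even number of $2$-defective blocks. It commutes with every $\widehat R_r$.

\begin{prop}\label{prop:prime}
Let $\psi$ be a block-invariant positive functional, let $p\mid d$ be prime, and let $T$ be a self-adjoint matrix on $V^{\ot k}$.
\begin{enumerate}
\item Suppose that each non-zero entry of $T$ joins two $p$-defective blocks and has $p$-defective degree. Then $N|\psi(T)|\leq\norm T\psi(1)$.
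\item Suppose that $T$ anticommutes with $\Gamma_p$. Suppose also that either $p$ is odd and no degree occurring in $T$ is $2$-defective, or $p=2$ and $4\nmid d$. Then $N\psi(T)^2\leq\psi(1)\,\psi(T^2)$.
\item Suppose that $p=2$ and that $T$ anticommutes with $\Gamma_2$. Then $N\psi(T)^2\leq4\,\psi(\Pi^\perp)\,\psi(\Pi T^2\Pi)$.
\end{enumerate}
\end{prop}

For fermions, the idea of averaging anticommuting translates and applying the Cauchy--Schwarz inequality appears in \cite{KZE}. Here we must first modify the translates so that they anticommute.

\begin{proof}
(1) Consider a move $(x,y)$ at block $1$ that contributes to $\psi(T)$. If some block $j\neq1$ is $p$-defective, then $\ell$ and $|x_j|$ are fermionic, by \eqref{eq:move} and (D2). In that case neither $|x_1|$ nor $|y_1|$ is fermionic, since otherwise the other would not be defective. So in every case, in both $x$ and $y$, the charge of block $1$ has strictly smaller valuation than that of every other block.

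Let $Q$ project onto the words with this property. Then $\psi(T)=\psi(QTQ)$. Permutation invariance of the diagonal gives $\psi(Q)\leq\psi(1)/N$.

(2) By (D1), all degrees occurring in $T$ are $p$-defective. For odd $p$, put
\[
Y_r=\iota_1(\Gamma_p)\cdots\iota_{r-1}(\Gamma_p)\,\iota_r(T).
\]
No degree in $T$ is $2$-defective, so the $\iota_r(T)$ commute by \eqref{eq:comm}. Hence the $Y_r$ anticommute. By \eqref{eq:move} and (D2), a contributing move at block $r$ has no other $p$-defective block. The factors $\Gamma_p$ therefore do not affect the expectation, and $\psi(Y_r)=\psi(T)$.

For $p=2$ and $4\nmid d$, put $Y_r=\iota_r(T)$. All degrees are odd and $q^u=-1$, so these operators anticommute by \eqref{eq:comm}.

In both cases $Y_r$ is self-adjoint and $Y_r^2=\iota_r(T^2)$. With $Y=\sum_rY_r$, equation \eqref{eq:shift} gives
\[
N^2\psi(T)^2=\psi(Y)^2\leq\psi(1)\,\psi(Y^2)=N\psi(1)\,\psi(T^2).
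\]

(3) Let $Y_r$ be the average of $\iota_r(T)$ under conjugation by the finite group generated by the diagonal unitaries $\ket x\mapsto q^{2u|x_r||x_j|}\ket x$, $j\neq r$. Thus $Y_r$ retains exactly the entries of $\iota_r(T)$ at moves with
\begin{equation}\label{eq:retain}
2^e\ \text{ dividing }\ 2\ell\,|x_j|\qquad\text{for all }j\neq r.
\end{equation}
These unitaries commute with $\Pi$. By Proposition \ref{prop:sel}(1), they also commute with the density of $\psi$. Operator convexity of the square, and \eqref{eq:shift} for $\psi$ and $\psi(\Pi\cdot\Pi)$, give
\begin{equation}\label{eq:Yr}
\psi(Y_r)=\psi(T),\qquad\psi(\Pi Y_r^2\Pi)\leq\psi(\Pi T^2\Pi).
\end{equation}

We claim that $(Y_rY_{r'}+Y_{r'}Y_r)\Pi=0$ for $r\neq r'$. Each matrix entry of $Y_{r'}Y_r\Pi$ comes from at most one path $x\to z\to y$. This path is a retained move of degree $\ell$ at $r$, followed by a retained move of degree $\ell'$ at $r'$. The word $z$ has an odd number of $2$-defective blocks, so it has one, say block $j$.

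If $j\notin\{r,r'\}$, then \eqref{eq:retain} and (D2) show that $\ell$ and $\ell'$ are both fermionic. If $j=r$, they show that $\ell'$ and $|z_r|$ are fermionic, and then $\ell$ is fermionic by (D1). The case $j=r'$ is symmetric.

So $2^e\mid2\ell\ell'$ and $q^{u\ell\ell'}=-1$. The first relation shows that the two moves also satisfy \eqref{eq:retain} when they are made in the opposite order. By the second relation and \eqref{eq:comm}, the two orders contribute opposite entries. The same argument applies with $r$ and $r'$ exchanged, and the claim follows.

The self-adjoint operator $Y=\sum_rY_r$ exchanges the ranges of $\Pi$ and $\Pi^\perp$. Using the claim and \eqref{eq:Yr},
\begin{align*}
N^2\psi(T)^2=\big(2\operatorname{Re}\psi(\Pi^\perp Y\Pi)\big)^2
&\leq4\,\psi(\Pi^\perp)\,\psi(\Pi Y^2\Pi)\\
&\leq4N\psi(\Pi^\perp)\,\psi(\Pi T^2\Pi).\qedhere
\end{align*}
\end{proof}

\subsection{Combining the primes}
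Put $\lambda=\sqrt{\omega-1}$ and $\chi=2/(2+\lambda)$. The identity
\[
(\lambda t+\chi)^2-\lambda^2t^2-4t(1-t)=(2t-\chi)^2
\]
shows that, for $0\leq t\leq1$,
\begin{equation}\label{eq:max}
\sqrt{4t(1-t)+\lambda^2t^2}+\lambda(1-t)\leq\lambda+\chi,
\end{equation}
with equality at $t=\chi/2$. When $4\mid d$, the right side is $\kappa=\kappa(d)$. For every $d$ we have $\kappa\leq\lambda+1$, so $\kappa^2\leq2\omega$ and $\kappa\leq\omega$.

\begin{prop}\label{prop:charge}
Every braid-invariant state $\varphi$ on $PF_{2n}$ satisfies
\[
\norm{\varphi-\varphi\circ\cE}_{(k)}\leq\kappa\sqrt{k/n}+13\,\omega^2k/n.
\]
\end{prop}

\begin{proof}
Let $\gamma$ be the supremum of $\norm{\psi-\psi\circ\cE}_{(k)}$ over all block-invariant states $\psi$ on $N$ blocks. Fix such a state $\psi$, and a self-adjoint $T$ on $V^{\ot k}$ with $\norm T\leq1$.

Let $p_1<\dots<p_\omega$ be the primes dividing $d$. Let $\cE_i$ be the pinching that keeps the degrees that are not $p_j$-defective for any $j\leq i$. Thus $\cE_0$ is the identity and $\cE_\omega=\cE$. Put $\cP_i(A)=(A+\Gamma_{p_i}A\Gamma_{p_i})/2$, and
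\[
T_i=(\cE_{i-1}-\cP_i\cE_{i-1})(T),\qquad T_i'=(\cP_i\cE_{i-1}-\cE_i)(T).
\]
Then $T-\cE(T)=\sum_i(T_i+T_i')$, with $\norm{T_i}\leq1$ and $\norm{T_i'}\leq2$. Proposition \ref{prop:prime}(1) gives $|\psi(T_i')|\leq2/N$.

The maps $\cE_0,\ \cP_1\cE_0,\ \cE_1,\ \cP_2\cE_1,\dots,\cE_\omega$ are conditional expectations onto a decreasing chain of algebras. Orthogonality of martingale differences gives $\cE(\sum_iT_i^2)\leq\cE(T^2)\leq1$. Also $\norm{\sum_iT_i^2}\leq\omega$. By the definition of $\gamma$, every block-invariant positive functional $\psi'$ therefore satisfies
\begin{equation}\label{eq:squares}
\sum_i\psi'(T_i^2)\leq(1+\omega\gamma)\,\psi'(1).
\end{equation}

We claim that
\begin{equation}\label{eq:sum}
\sqrt N\sum_i|\psi(T_i)|\leq\kappa\sqrt{1+\omega\gamma}.
\end{equation}
Each $T_i$ anticommutes with $\Gamma_{p_i}$. If $p_i$ is odd, then $T_i$ has no $2$-defective degree, because the primes are in increasing order. When $4\nmid d$, Proposition \ref{prop:prime}(2) applies to every $T_i$, and \eqref{eq:sum} follows from Cauchy--Schwarz and \eqref{eq:squares}.

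Now let $4\mid d$. Put $\psi_0=\psi(\Pi\cdot\Pi)$, $\psi_1=\psi(\Pi^\perp\cdot\Pi^\perp)$, and $t=\psi(\Pi)$. For $i\geq2$ the operator $T_i$ commutes with $\Pi$, so $\psi(T_i)=\psi_0(T_i)+\psi_1(T_i)$. Apply Proposition \ref{prop:prime}(2) to these two terms, and Proposition \ref{prop:prime}(3) to $\psi(T_1)$. The left side of \eqref{eq:sum} is then at most
\[
\Big[2\sqrt{1-t}\,\psi_0(T_1^2)^{1/2}+\sqrt t\sum_{i\geq2}\psi_0(T_i^2)^{1/2}\Big]
+\sqrt{1-t}\sum_{i\geq2}\psi_1(T_i^2)^{1/2}.
\]
Apply Cauchy--Schwarz and \eqref{eq:squares} to the bracket and to the last sum separately. This gives the bound
\[
\sqrt{1+\omega\gamma}\,\Big(\sqrt{4t(1-t)+\lambda^2t^2}+\lambda(1-t)\Big),
\]
and \eqref{eq:sum} follows from \eqref{eq:max}.

Taking the supremum over $\psi$ and $T$, we obtain
\[
\gamma\leq\kappa\sqrt{\frac{1+\omega\gamma}N}+\frac{2\omega}N.
\]
If $g=\gamma-2\omega/N$ is positive, then $g^2\leq Bg+C$, with $B=\kappa^2\omega/N$ and $C=\kappa^2/N+2\kappa^2\omega^2/N^2$. So $g\leq B+\sqrt C$ in all cases, and
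\[
\gamma\leq\frac\kappa{\sqrt N}+\frac{\kappa^2\omega+\sqrt2\,\kappa\omega+2\omega}N
\leq\frac\kappa{\sqrt N}+\frac{6\omega^2}N.
\]
Finally, $N=\lfloor n/k\rfloor$ satisfies $1/N\leq2k/n$ and $1/\sqrt N\leq\sqrt{k/n}+k/n$. Since $\kappa\leq\omega^2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Apply Theorem \ref{thm:Sneutral} to $\varphi\circ\cE$, and Proposition \ref{prop:charge} to $\varphi$. By \eqref{eq:omega}, $16d+13\omega^2\leq29d$.
\end{proof}

\section{Optimality of the bounds}\label{sec:lower}
In this section we use only one property of $\varphi_\mu$: its density matrix on $PF_{2k}$ lies in $\cC^{\ot k}$. The lower bounds therefore hold even for approximation by mixtures of arbitrary product states $\rho^{\ot\infty}$.

Decompose $\Zd=\bigoplus_pG_p$ into its primary components. Since $G_p\cdot G_{p'}=0$ for $p\neq p'$, both $V=\bigotimes_pV_p$ and $R$ factor over the primes.

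\subsection{The leading constant}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
We may assume that $\eps=k/n<1$. For each $p\mid d$, let $g_p$ generate $G_p$; it is $p$-defective. Call $p$ \emph{ordinary} unless $p=2$ and $4\mid d$. We choose unit vectors $f,f'\in V_p$ and a number $t$ as follows. For an ordinary prime, take $f=f'=\ket0$ and $t=1/2$. Otherwise take
\[
f=\frac{\ket0+\ket{d/2}}{\sqrt2},\qquad f'=\frac{\ket0-\ket{d/2}}{\sqrt2},\qquad t=\frac\chi2.
\]
In both cases $R$ fixes $f\ot f$ and $f'\ot f'$, and exchanges $\ket{g_p}\ot f$ with $f'\ot\ket{g_p}$. So all braids fix the orthonormal vectors $f^{\ot n}$ and
\[
W_n=\frac1{\sqrt n}\sum_{j=1}^nf'^{\,\ot(j-1)}\ot\ket{g_p}\ot f^{\ot(n-j)}.
\]
Put $\xi_p=\sqrt t\,f^{\ot n}+\sqrt{1-t}\,W_n$. The vector state $\varphi$ of $\bigotimes_p\xi_p$ is braid invariant.

Write $\Omega=f^{\ot k}$ and $\Omega'=f'^{\,\ot k}$. We have
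\[
W_n=\sqrt\eps\,W_k\ot f^{\ot(n-k)}+\sqrt{1-\eps}\,\Omega'\ot W_{n-k}.
\]
So the reduced density matrix of $\xi_p$ on the first $k$ factors is
\[
D_p=\ket\phi\bra\phi+(1-t)(1-\eps)\ket{\Omega'}\bra{\Omega'},\qquad
\phi=\sqrt t\,\Omega+\sqrt{(1-t)\eps}\,W_k.
\]
Let $D=\bigotimes_pD_p$, and let $P$ project onto the words in $S^k$. Every element of $\cC^{\ot k}$ commutes with $P$. The map $A\mapsto PAP^\perp+P^\perp AP$ contracts the trace norm. Hence, for every $\mu$,
\begin{equation}\label{eq:off}
\norm{\varphi-\varphi_\mu}_{(k)}\geq2\,\norm{P^\perp DP}_1.
\end{equation}

For an ordinary prime, $D_p\Omega=(1-\eps/2)\Omega+\frac12\sqrt\eps\,W_k$. Let $j$ be the number of ordinary primes. Let $D_o$ and $\Omega_o$ be the tensor products of the $D_p$ and of the vectors $\Omega$ over these primes. Then
\[
D_o\Omega_o=\beta\,\Omega_o+\eta,\qquad\beta=(1-\eps/2)^j,\qquad\norm\eta\geq\tfrac12\beta\sqrt{j\eps},
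\]
and every word occurring in $\eta$ has a letter outside $S$. If $4\nmid d$, then $j=\omega$, and \eqref{eq:off} is at least $2\norm\eta\geq(1-\eps)^\omega\sqrt{\omega\eps}$.

If $4\mid d$, then $j=\lambda^2$. Let $\Omega,\Omega',W_k,t$ now refer to the prime $2$. The vectors $\Omega\ot\Omega_o$ and $\Omega'\ot\Omega_o$ are orthonormal and lie in the range of $P$. Their images under $P^\perp D$ are
\[
t\,\Omega\ot\eta+\sqrt{t(1-t)\eps}\;W_k\ot(\beta\Omega_o+\eta)
\qquad\text{and}\qquad(1-t)(1-\eps)\,\Omega'\ot\eta.
\]
These images are orthogonal, so $\norm{P^\perp DP}_1$ is at least the sum of their norms. Thus \eqref{eq:off} is at least
\[
\beta(1-\eps)\sqrt\eps\,\Big(\sqrt{4t(1-t)+\lambda^2t^2}+\lambda(1-t)\Big)\geq(1-\eps)^\omega\kappa\sqrt\eps,
\]
by the case of equality in \eqref{eq:max}.
\end{proof}

This example explains the role of the divisor $4$. A $2$-defect changes every qudit on its left from $f$ to the orthogonal vector $f'$. So the first $k$ qudits detect the defect even when it lies far away.

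\subsection{Neutral states}

\begin{proof}[Proof of Theorem \ref{thm:neutral}]
The upper bounds are contained in Theorem \ref{thm:Sneutral}. For the lower bounds, fix $g\notin S$. Let $e_i$ be the basis vector of length $k$ with letter $g$ at position $i$ and $0$ elsewhere. For $J\subset\{1,\dots,k\}$ with $\#J\geq2$, put
\[
T_J=\frac1{\#J-1}\sum_{i,j\in J,\ i\neq j}\ket{e_i}\bra{e_j}.
\]
This matrix has norm one and fixes $\sum_{i\in J}e_i$. Its expectation vanishes in every state with density matrix in $\cC^{\ot k}$.

Take $g=1$, and let $\varphi$ be the vector state of the uniform superposition of the $n$ words with one letter $1$ and all other letters $0$. It is neutral and braid invariant, and $\varphi(T_{\{1,\dots,k\}})=k/n$. Hence $\Delta_d^0(n,k)\geq k/n$.

For (2), put $r=d/2$ and write $\Zd=\{0,r\}\oplus G'$, with $\#G'=r$. Take $g=r$. Regard the first component of a letter as an occupation number, and the second as a label. Since $q^{r^2}=-1$, the braid acts on the occupation numbers as the fermionic swap.

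Let $z\in G'^{\,n}$ be uniformly distributed over the words in which each label occurs $n/r$ times. Let $\xi_z$ be the Slater determinant of the $r$ normalized indicator functions of the level sets of $z$. The state $\varphi$ with density matrix
\[
\mathbb E_z\ \ket{\xi_z}\bra{\xi_z}\ot\ket z\bra z
\]
is neutral and braid invariant. Given $z$, each level set holds one particle, and their positions are independent and uniform.

Let $T=\sum_{z'}\sum_JT_J\ot\ket{z'}\bra{z'}$. Here $z'$ runs over $G'^{\,k}$, the set $J$ runs over the level sets of $z'$ with at least two elements, and $T_J$ acts on the occupation numbers. Then $\norm T\leq1$ and $\varphi_\mu(T)=0$ for all $\mu$. When exactly one particle lies in the first $k$ sites, moving it among those sites produces no fermionic sign. So $\varphi(T)$ is the probability that the first $k$ sites hold exactly one particle, and that its label occurs at least twice among them.

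Fix $i\leq k$. Since $(n/r-1)/(n-1)\geq1/d$, the label $z_i$ fails to be repeated among the first $k$ sites with probability at most $(1-1/d)^{k-1}\leq1/2$. Given $z$, site $i$ is occupied with probability $r/n$. Independently, the other particles all avoid the first $k$ sites with probability at least $1-kr/n\geq1/2$. Summing over $i$ gives $\varphi(T)\geq kr/(4n)=dk/(8n)$.
\end{proof}

\section{The infinite de Finetti theorem}\label{sec:infinite}
A state on $PF_\infty$ is \emph{spreadable} if it is invariant under all strictly increasing relabelings of the pairs $(c_{2j-1},c_{2j})$. By \cite[\S4.2]{ADR}, the spreadable states are exactly the mixtures of product states $\rho^{\ot\infty}$. We use this result only for the last assertion of Theorem \ref{thm:class}.

\begin{proof}[Proof of Theorem \ref{thm:class}]
The first assertion is Proposition \ref{prop:prod}(3). In particular, $\cT$ is compact. The map $\mu\mapsto\varphi_\mu$ is affine and weak-$*$ continuous, so its image is compact.

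Let $\varphi$ be a braid-invariant state on $PF_\infty$. Apply Theorem \ref{thm:main} to its restriction to $PF_{2n}$, with $k$ fixed and $n\to\infty$. As $k$ is arbitrary, $\varphi$ lies in the closure of the image, and hence in the image.

The state $\varphi_\mu$ determines all the integrals $\int\rho(A_1)\cdots\rho(A_n)\,d\mu(\rho)$. By the Stone--Weierstrass theorem, it determines $\mu$. So the map is a bijection, and the extremal states correspond to the point masses.

If $s\leq2$, then $L_s=\Zd$ and $\cA_s=\cC$. By Proposition \ref{prop:prod}, every product state is then braid invariant, and hence so is every spreadable state.

If $s\geq3$, let $\rho$ be the vector state of $(\ket1+\ket{1+d/s})/\sqrt2$. It lies in $\cC$, so $\rho^{\ot\infty}$ is a spreadable state. If $\rho\in\cA_h$, then $d/s\in H_h$, which forces $h=s$. But $1\notin L_s$. So $\rho^{\ot\infty}$ is not braid invariant.
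\end{proof}

\section{Summary}
We have proved a de Finetti theorem for finitely many braided pairs of parafermions, and found its leading error term $\kappa(d)\sqrt{k/n}$ for every order $d$. For neutral states the error has order $k/n$ when $k\geq2$. Letting $n\to\infty$ recovers the main theorem of \cite{BJLW}, now with an explicit list of the extremal states.

We have not determined the best coefficient of $k/n$ for every $d$. Theorem \ref{thm:neutral} shows that in the neutral case it also depends on the arithmetic of $d$. It grows linearly along $d\equiv2\pmod4$, and at most like $\sqrt d$ when the square-free part of $d$ is odd.

\end{document}
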